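\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\LQ}{\mathcal{L}_Q}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\ham}{\mathrm{ham}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}
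\newcommand{\ohor}{\Omega_{\mathrm{H}}}
\newcommand{\how}{\widehat{\omega}}
\newcommand{\oel}{\omega_{\mathcal{EL}}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{Homotopies for field theory on arbitrary fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a graded fibre bundle over an $n$-manifold, $\omega$ a local presymplectic form of degree $k$, and $Q$ a compatible cohomological vector field. For $E$ affine and $\omega$ symplectic, Schiavina and Schnitzer lifted the dg Lie algebra of Hamiltonian functionals to a resolution by local forms. We remove both hypotheses, and obtain an $L_\infty$ algebra with local brackets in closed form, one with three brackets, and a dg Lie algebra of \v{C}ech cochains. The form on which the affine construction rests need not exist in general: the number of brackets required in our formula is determined by the Leray--Serre filtration of a class in $\mathrm{H}^{n+k+2}(E)$. A further model contains Rogers' multisymplectic brackets. With it we settle the conjecture of Schiavina and Schnitzer that a BV theory gives a homotopy momentum map on its solution space. The statement always holds up to homotopy, and it holds strictly if and only if the gauge action preserves the presymplectic current. For every $n\geq 2$ we give a polynomial gauge theory for which the strict statement fails in every presentation.
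\end{abstract}
\maketitle

\section{Introduction}
Poisson and Batalin--Vilkovisky (BV) brackets are defined on integrals of densities. Currents, charges and boundary terms, however, live among the densities themselves and their descendants of lower form degree. It is therefore useful to lift these brackets to the variational bicomplex.

Barnich, Fulp, Lada and Stasheff \cite{BFLS} produced such a lift, as an $L_\infty$ algebra, for vector bundles over a contractible base. Schiavina and Schnitzer \cite[Theorem 4.2.6]{SS} treated graded affine bundles over any base $M$. From a weakly symplectic local form $\omega$ and a compatible cohomological vector field $Q$ they obtain a dg Lie algebra and an $L_\infty$ algebra with three brackets, both quasi-isomorphic to the dg Lie algebra $\calF_\ham$ of Hamiltonian functionals. They also ask how this structure combines with the $L_\infty$ algebra of Rogers \cite{Rog}, and conjecture that it gives a homotopy momentum map on the solution space \cite[Conjecture 5.2.5]{SS}.

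Their argument contracts the fibres, both to resolve the space of functionals and to extend $\omega$ to a vertically closed form $\omega^\bullet$ in all codimensions. This leaves out sigma models. The restriction is a real one: we will see that for the Wess--Zumino--Witten model there is no such $\omega^\bullet$.

Here we allow any fibre bundle. The form $\omega$, of ghost degree $k$, may be degenerate, and it need only be closed modulo total derivatives. With $n=\dim M$, we obtain:
\begin{enumerate}
\item A resolution of local functionals with an explicit homotopy (Theorem \ref{thm:resolution}).
\item Three algebras that map to $\calF_\ham$ by strict quasi-isomorphisms (Theorem \ref{thm:main}). The first has local brackets given by one closed formula, the second has three brackets, and the third is a dg Lie algebra with local bracket.
\item A class $\chi$ of degree $n+k+2$ on the total space which determines how many terms that formula needs, and in particular when $\omega^\bullet$ exists (Theorem \ref{thm:depth}). The resulting bound on the arity, $2$ for $k>0$ and $\max(2,n+k+2)$ for $k\leq0$, is attained for all $n$ and $k$ (Proposition \ref{prop:sharp}).
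\item An equivalent model which contains Rogers' brackets (Theorem \ref{thm:rogers}).
\item A momentum map up to homotopy for the on-shell gauge action of a BV theory, and a strict homotopy momentum map exactly when this action preserves the presymplectic current (Theorem \ref{thm:momentum}).
\item A counterexample to the strict conjecture in every dimension $n\geq2$, valid for all choices of presentation (Theorem \ref{thm:counter}).
\end{enumerate}

Several ingredients are taken from earlier work. The binary bracket in our formula is the bracket $\{\cdot,\cdot\}^B$ of \cite{SS}, who credit it to Bonechi and report a related result of Khavkine; see also \cite{BT}. The descent of $\omega$ was studied in \cite{Sha}. Letting it continue into higher vertical degree amounts to using closed $2$-forms in the sense of \cite{PTVV}; for related multisymplectic constructions see \cite{BGS}. Conjugation by the exponential of a contraction is Kalkman's device \cite{Kal}, and it is used in \cite[Section 5.2]{SS}. \v{C}ech cochains were used for multivalued actions in \cite{Ald}, to strictify Rogers' algebra in \cite{FRS}, and together with the Soloviev bracket in \cite{Get}. For $k=-1$ the class $\chi$ is a BV version of the obstruction to a global Lagrangian \cite{Tak,AD}.

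Homotopy momentum maps were introduced in \cite{CFRZ}, and we use their cohomological description \cite{FLZ,RW}. Examples are known for general relativity \cite{Blo} and Chern--Simons theory \cite{Ber}. The latter reference also reports a variational variant of the notion, proposed by Getzler.

Section \ref{sec:prelim} fixes conventions and Section \ref{sec:res} constructs the resolution. The $L_\infty$ algebras and the class $\chi$ are the subject of Section \ref{sec:Linfty}, and Section \ref{sec:BV} deals with momentum maps.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics on local forms}
Let $E_0\to M$ be a fibre bundle, with $n=\dim M\geq1$. Let $E\to E_0$ be a graded vector bundle of finite rank whose fibre coordinates have nonzero \emph{ghost degree}. Local forms are forms of finite order on $J^\infty E$, polynomial in the coordinates of nonzero degree. They make up the variational bicomplex $\Omega=\bigoplus\Omega^{p,q}$, where $p$ is the vertical and $q$ the horizontal degree, with $d=d_V+d_H$. The \emph{form degree} is $p+q$. Signs are governed by the \emph{total degree}, the sum of the form and ghost degrees.

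We write $\alpha_p$ for the part of $\alpha$ of vertical degree $p$, and $\Omega^{\geq p}$ for the forms of vertical degree at least $p$. The projection to $\ohor\doteq\Omega^{0,\bullet}$ is denoted by $\p$. Evolutionary vector fields satisfy
\[
\Lie_X=[\iota_X,d],\qquad [\iota_X,d_H]=0,\qquad [\Lie_X,\iota_{X'}]=\iota_{[X,X']},\qquad[\iota_X,\iota_{X'}]=0 .
\]
For $X$ odd we put $X^2=\frac12[X,X]$. Throughout, $Q$ is an evolutionary vector field of degree $1$ with $Q^2=0$, and $\bbD\doteq d-\LQ$.

\begin{definition}
Let $\calN\doteq\Omega^{\bullet,<n}\oplus d_H\Omega^{\bullet,n-1}$ and $\calN^{\geq p}\doteq\calN\cap\Omega^{\geq p}$. We write $\alpha\equiv\beta$ if $\alpha-\beta\in\calN$.
\end{definition}
The space $\calN$ is stable under $d_H$, $d_V$, $\p$ and all $\iota_X$. In positive vertical degree it is the kernel of the projector $\Pi$ onto source forms. We use two standard facts \cite{Tak,And}; for graded bundles see also \cite{GMS,SS}.

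\begin{theorem}[Anderson, Takens]\label{thm:AT}
~
\begin{enumerate}
\item There is an operator $h^\nabla$ on $\Omega^{\geq1}$ with $[d_H,h^\nabla]=\id-\Pi$. It preserves the vertical and ghost degrees and lowers the horizontal degree by one.
\item Regard the de Rham complex $\Omega(E_0)$ as a subcomplex of $\Omega$. There are a section $\sigma\colon E_0\to J^\infty E$ and an operator $\kappa$ with $[d,\kappa]=\id-\sigma^*$ and $\kappa|_{\Omega(E_0)}=0$. It preserves the ghost degree and lowers the form degree by one.
\end{enumerate}
Both statements also hold over any open subset of $E_0$.
\end{theorem}
For (2) one identifies $J^\infty E\to E_0$ with a limit of graded vector bundles by means of connections. Then $\sigma$ is the zero section and $\kappa$ is the radial homotopy. The fibres of $E_0\to M$ are not contracted.

\subsection{Basics on homological algebra}
A \emph{contraction} of a complex $(K,\partial)$ is a map $h$ of degree $-1$ with $[\partial,h]=\id$. The following case of the perturbation lemma will suffice.

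\begin{lemma}\label{lem:pert}
Let $(K,\partial_0+\epsilon)$ be a complex with an additional bounded grading, called weight. Suppose that $[\partial_0,h]=\id$, that $h$ lowers the weight by one, and that $\epsilon$ does not raise it. Then $h\sum_{j\geq0}(-[\epsilon,h])^j$ is a contraction, and it lowers the weight.
\end{lemma}
\begin{proof}
The operator $u=[\partial_0+\epsilon,h]=\id+[\epsilon,h]$ is a unipotent chain map, so $hu^{-1}$ is a contraction.
\end{proof}

Take the horizontal degree as weight, $h=h^\nabla$ and $\epsilon=d_V-\LQ$. We get an operator $h_Q$ with
\begin{equation}\label{e:hQ}
[\bbD,h_Q]=\id\quad\text{on }\calN^{\geq p},\quad p\geq1 .
\end{equation}
It lowers the horizontal degree, and lowers neither the vertical nor the ghost degree. For $Q=0$ we call it $h_0$.

\subsection{Basics on $L_\infty$ algebras}
We use the shifted convention, in which the brackets $\ell_r$, $r\geq1$, on a graded vector space $\mathfrak L$ are graded symmetric of degree $1$. If $\ell_r=0$ for $r\geq3$ we speak of a dg Lie algebra, leaving the shift implicit.

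A \emph{point} of $\mathfrak L$ is an element $z\in A\otimes\mathfrak L$ of degree zero, where $A$ is any graded commutative algebra. By polarisation, graded symmetric multilinear maps on $\mathfrak L$ correspond to homogeneous polynomial expressions in $z$ that are natural in $A$. The brackets are thus encoded by the \emph{structure equation}
\[
\s z=\sum_{r\geq1}\tfrac1{r!}\ell_r(z,\dots,z).
\]
For a polynomial expression $P$, define $\s P$ by $P(z+\varepsilon\,\s z)=P(z)+\varepsilon\,\s P(z)$, with $\varepsilon$ a parameter of degree $-1$. Then $\s$ is an odd derivation, and it commutes in the graded sense with operators that do not depend on $z$.

In these terms the higher Jacobi identities read $\s^2z=0$. An $L_\infty$ morphism is an expression $\Phi(z)$, with $\Phi(0)=0$, that obeys the structure equation of the target. A subspace cut out by linear equations $P=0$ is a subalgebra if $\s P$ vanishes on its points.

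\begin{lemma}\label{lem:conj}
Let $Y$ be a vector field of degree $1$, depending polynomially on $z$, with $\s Y=-Y^2$. Then
\[
\calD\doteq d-\Lie_Y-\s=e^{-\iota_Y}(d-\s)e^{\iota_Y},\qquad \calD^2=\s^2 .
\]
In particular, $\bbD=e^{-\iota_Q}d\,e^{\iota_Q}$.
\end{lemma}
\begin{proof}
The operator $\iota_Y$ is even, with $[\iota_Y,d]=\Lie_Y$ and $[\iota_Y,\Lie_Y]=-2\iota_{Y^2}$. Hence $e^{-\iota_Y}d\,e^{\iota_Y}=d-\Lie_Y-\iota_{Y^2}$. Likewise $e^{-\iota_Y}\s\,e^{\iota_Y}=\s+\iota_{\s Y}=\s-\iota_{Y^2}$. Subtracting gives the first identity. The second follows, since $(d-\s)^2=\s^2$ and $\s^2Y=[Y^2,Y]=0$.
\end{proof}

\section{Homotopies for nonlinear bundles}\label{sec:res}

\subsection{Resolution of local functionals}
The space of \emph{local functionals} is $\calF\doteq\Omega^{0,n}/\ker(\Pi d_V)$, that is, Lagrangians modulo null Lagrangians. For affine bundles it is isomorphic to the space used in \cite{SS}. There the horizontal complex is coned off along $\Omega(M)$. We use instead
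\[
Z\doteq\Omega^{<n}(E_0)\oplus\Omega^n_{\mathrm{closed}}(E_0).
\]

\begin{definition}
The \emph{de Rham cone} is $C\doteq\ohor\oplus Z[1]$ with the differential
\[
D_Q(F,\alpha)\doteq\big((d_H-\LQ)F+\p e^{-\iota_Q}\alpha,\;-d\alpha\big).
\]
We denote by $K\doteq\{(F,\alpha)\in C\mid d_VF\equiv0\}$ the kernel of the projection $C\to\calF$.
\end{definition}
Lemma \ref{lem:conj} gives $D_Q^2=0$. For $\alpha\in Z$, the parts of positive vertical degree have horizontal degree less than $n$. Hence $\p e^{-\iota_Q}\alpha\equiv\alpha$. Moreover $d_V\alpha\equiv0$: this is clear in degree less than $n$, and in degree $n$ we have $d_V\alpha\equiv d\alpha=0$. So $K$ is a subcomplex.

\begin{theorem}\label{thm:resolution}
For $(F,\alpha)\in K$ put
\[
\xi\doteq d_VF+(\id-\p)\alpha,\qquad \wt F\doteq F-h_0\xi,\qquad H_0(F,\alpha)\doteq(\p\kappa\wt F,\;\sigma^*\wt F).
\]
Then $H_0$ is a contraction of $(K,D_0)$, so that $(C,D_0)$ resolves $\calF$. For any $Q$, the finite sum $H\doteq H_0\sum_j(-[D_Q-D_0,H_0])^j$ is a contraction of $(K,D_Q)$.
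\end{theorem}
\begin{proof}
Give weight $q$ to the pairs in which $F$ is a $q$-form and $\alpha$ is a $(q+1)$-form, where $-1\leq q\leq n$. We have $\xi\in\calN^{\geq1}$, so $\wt F$ is defined, and $\p\wt F=F$. Replacing $(F,\alpha)$ by $D_0(F,\alpha)$ replaces $\xi$ by
\[
d_Vd_HF+d_V\p\alpha-(\id-\p)d\alpha=-d\xi .
\]
By \eqref{e:hQ} it therefore replaces $\wt F$ by
\[
d_HF+\p\alpha+\xi-dh_0\xi=d\wt F+\alpha .
\]
In weight $n$ both $\alpha$ and $D_0(F,\alpha)$ vanish, so $d\wt F=0$. Thus $\sigma^*\wt F\in Z$ in every weight. Since $\p\kappa\wt F$ has horizontal degree less than $n$, the map $H_0$ takes values in $K$. Finally,
\begin{align*}
D_0H_0(F,\alpha)&=(\p d\kappa\wt F+\p\sigma^*\wt F,\;-d\sigma^*\wt F),\\
H_0D_0(F,\alpha)&=(\p\kappa d\wt F,\;d\sigma^*\wt F+\alpha),
\end{align*}
and the sum is $(F,\alpha)$. The last claim is Lemma \ref{lem:pert}, as $D_Q-D_0$ does not raise the weight.
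\end{proof}

\section{Strong-homotopy Lie algebras on arbitrary bundles}\label{sec:Linfty}

\subsection{Presymplectic and Hamiltonian forms}
From now on $\omega\in\Omega^{2,n}$ has ghost degree $k$ and satisfies
\[
d_V\omega\equiv0,\qquad \LQ\omega\equiv0 .
\]
Its total degree is $m\doteq n+k+2$.

\begin{definition}
A \emph{development} of $(\omega,Q)$ is a form $\how\in\Omega^{\geq2}$ of total degree $m$, all of whose components have ghost degree at least $k$, such that $\how\equiv\omega$ and $\bbD\how=0$. It has \emph{depth at most $r$} if $\how_p=0$ for $p>r$. We put $\varpi\doteq e^{\iota_Q}\how$, so that $d\varpi=0$.
\end{definition}
The condition on ghost degrees says that the form degree is at most $n+2$. The $(d_H-\LQ)$-closed symplectic developments $\omega^\bullet$ of \cite{SS} are developments of depth $2$.

\begin{lemma}\label{lem:dev}
The form $\omega-h_Q\bbD\omega$ is a development. Any two developments differ by $\bbD\beta$ for some $\beta\in\calN^{\geq2}$.
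\end{lemma}
\begin{proof}
Both $\bbD\omega$ and the difference of two developments are cocycles in $\calN^{\geq2}$. Apply \eqref{e:hQ}.
\end{proof}

\begin{definition}
A \emph{Hamiltonian pair} consists of an evolutionary vector field $X$ and a form $F\in\ohor$ of total degree $|X|+m-2$ such that $\iota_X\omega\equiv(-1)^{|X|+1}d_VF$. These pairs span a graded space $\Omega_\ham$. The \emph{Hamiltonian cone} is $C_\ham\doteq\Omega_\ham\oplus Z[1]$. It is graded so that the entries of a point $(X,F,\alpha)$ have total degrees $1$, $m-1$ and $m$.
\end{definition}
The sign is chosen so that, on points, the Hamiltonian condition reads
\begin{equation}\label{e:ham}
\iota_X\omega\equiv d_VF .
\end{equation}

Let $\calF_\ham$ be the space of Hamiltonian pairs with $F$ replaced by its class in $\calF$. As $X$ determines this class, we identify $\calF_\ham$ with the space of Hamiltonian vector fields, and we put $\bbP(X,F,\alpha)\doteq X$. The kernel of $\bbP$ is $K$. If $\omega$ is weakly symplectic, the class of $F$ determines $X$ as well. In that case $\calF_\ham$, with $-[Q,\cdot]$ and the commutator, is the dg Lie algebra of Hamiltonian functionals of \cite{SS}.

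\subsection{Strong-homotopy data}
For the third part of the main theorem we fix a good cover of $E_0$. Let $\check\Omega$ be the space of \v{C}ech cochains with values in local forms, which contains $\Omega$ in \v{C}ech degree zero. We count the \v{C}ech degree in the total degree, and we include the \v{C}ech differential in $d_H$, hence also in $d$ and $\bbD$. The Cartan identities are unchanged. The relation $\equiv$ is imposed on each intersection separately. Let $\check C_\ham$ be the space of triples $(X,F,\alpha)$ obeying \eqref{e:ham}, where $X\in\calF_\ham$, $F\in\check\Omega_{\mathrm H}$, and $\alpha$ is a \v{C}ech cochain with values in $\bbR$.

\begin{theorem}\label{thm:main}
Let $E$, $\omega$ and $Q$ be arbitrary as above, and let $\how$ be a development.
\begin{enumerate}
\item The equations
\begin{equation}\label{e:structure}
\begin{aligned}
\s X&=-[Q,X]+\tfrac12[X,X],\qquad\qquad \s\alpha=d\alpha,\\
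\s F&=(d_H-\LQ)F+\Lie_XF-\sum_{r=2}^{n+2}\tfrac1{r!}\iota_X^r\how_r+\p e^{\iota_X-\iota_Q}\alpha
\end{aligned}
\end{equation}
define an $L_\infty$ structure on $C_\ham$, in which $\Omega_\ham$ is a subalgebra. Replacing $\how$ by $\how+\bbD\beta$ as in Lemma \ref{lem:dev} gives an isomorphic structure, through $F\mapsto F+\p e^{\iota_X}\beta$.
\item There is an $L_\infty$ structure on $C_\ham$ with the same differential, with quadratic term $q(X)\doteq(X^2,\frac12\iota_X^2\how_2,0)$, and with no brackets of arity greater than three.
\item There is a cochain $\check\omega\in\check\Omega$ of vertical degree $2$ with $\check\omega\equiv\omega$ and $\bbD\check\omega=0$. The first line of \eqref{e:structure}, together with
\[
\s F=(d_H-\LQ)F+\alpha+\Lie_XF-\tfrac12\iota_X^2\check\omega,
\]
makes $\check C_\ham$ a dg Lie algebra.
\end{enumerate}
In each case $\bbP$ is a strict quasi-isomorphism onto the dg Lie algebra $\calF_\ham$.
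\end{theorem}

\begin{proof}
(1) Put $Y\doteq Q-X$. The equation for $X$ says that $\s Y=-Y^2$, so Lemma \ref{lem:conj} applies and $\s^2X=0$. Also $\s^2\alpha=-d\,\s\alpha=0$. Set
\[
W\doteq e^{-\iota_Y}(\varpi-\alpha)=e^{\iota_X}\how-e^{-\iota_Y}\alpha,\qquad \calD_H\doteq d_H-\Lie_Y-\s .
\]
Then $\p\calD=\calD_H\p$, and $\calD W=e^{-\iota_Y}(d-\s)(\varpi-\alpha)=0$. The equation for $F$ reads
\begin{equation}\label{e:short}
\calD_HF=\p W .
\end{equation}
Hence $\s^2F=\calD_H^2F=\p\calD W=0$. So \eqref{e:structure} is an $L_\infty$ structure on the space of all triples, Hamiltonian or not.

We show that \eqref{e:ham} cuts out a subalgebra. The form $\Theta\doteq\calD F-W$ is $\calD$-closed, and $\Theta_0=0$ by \eqref{e:short}. The part of $\calD\Theta=0$ of vertical degree one is therefore
\[
\s\Theta_1=(d_H-\Lie_Y)\Theta_1 .
\]
Since $\how\equiv\omega$ and $\alpha\equiv\p\alpha$, we have $\Theta_1\equiv d_VF-\iota_X\omega$ identically. As $\calN$ is stable under $d_H-\Lie_Y$, condition \eqref{e:ham} implies $\s(d_VF-\iota_X\omega)\equiv0$, as required. The equation $\alpha=0$ is clearly preserved too.

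It follows that $\calF_\ham$ is a dg Lie algebra and that $\bbP$ is a strict surjective morphism. After multiplying each homogeneous $\alpha$ by $(-1)^{|\alpha|-m}$, the differential $\ell_1$ on $\ker\bbP$ becomes $D_Q$. So $\bbP$ is a quasi-isomorphism by Theorem \ref{thm:resolution}. We keep the name $H$ for the resulting contraction of $(\ker\bbP,\ell_1)$.

Lemma \ref{lem:conj} also gives
\begin{equation}\label{e:intertwine}
\calD e^{\iota_X}=e^{\iota_X}(\bbD-\s).
\end{equation}
Thus $F'=F+\p e^{\iota_X}\beta$ satisfies $\calD_HF'=\p(W+e^{\iota_X}\bbD\beta)$, which is \eqref{e:short} for $\how+\bbD\beta$. We have $F'\equiv F$, and the inverse morphism is given by $-\beta$.

(2) We follow the strategy of \cite[Theorem 4.2.6]{SS}. Let $\s_1$ and $\s_2$ be the derivations with $\s_1z=\ell_1z$ and $\s_2z=q(X)$. Since $\Lie_XF=\iota_Xd_VF\equiv\iota_X^2\omega$, the expression $q$ agrees modulo $\calN$ with the quadratic term of \eqref{e:structure}. It therefore takes values in $C_\ham$. The part of $\bbD\how=0$ of vertical degree two is $(d_H-\LQ)\how_2=0$, whence
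\[
(d_H-\LQ)\tfrac12\iota_X^2\how_2=-\iota_{[Q,X]}\iota_X\how_2=\s_1\big(\tfrac12\iota_X^2\how_2\big).
\]
Together with the Jacobi identity for vector fields, this gives $[\s_1,\s_2]=0$.

The expression $J\doteq\s_2^2z=\s_2q$ depends only on $X$. It takes values in $\ker\bbP$, because $\s_2^2X=0$, and it satisfies $\s_1J=\s_2^2\ell_1z=\ell_1J$. Define $\s_3z\doteq HJ$. Then
\[
[\s_1,\s_3]z=-(H\ell_1+\ell_1H)J=-\s_2^2z .
\]
The derivations $\s_2^2$ and $\s_3$ annihilate $X$, hence also $q$ and $J$. So $[\s_2,\s_3]z=-H\s_2^2q+\s_3q=0$ and $\s_3^2z=0$. We conclude that $(\s_1+\s_2+\s_3)^2=0$. The differential and the equation for $X$ are those of (1), so $\bbP$ is again a strict quasi-isomorphism.

(3) We have $\varpi=\sigma^*\varpi+d\kappa\varpi$, and $\sigma^*\varpi=0$ if $k>0$. By the \v{C}ech--de Rham theorem on $E_0$, we can write $\varpi=c+d\lambda$ in $\check\Omega$, where $c$ is a cocycle with values in $\bbR$ and $\lambda$ has ghost degree at least $k$. Put $\nu=e^{-\iota_Q}\lambda$, so that $\how=c+\bbD\nu$, and define
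\[
\check\omega\doteq\how-\bbD\nu_{\geq2}=c+\bbD\nu_{\leq1}.
\]
The first expression has vertical degree at least $2$, and the second at most $2$. The horizontal degree of $\nu_{\geq2}$ is at most $(m-1)-k-2=n-1$, so $\check\omega\equiv\omega$.

The computations in (1) now apply with $\check\omega$ in place of $\how$. They give the stated equations, since $e^{-\iota_Y}\alpha=\alpha$ for constant $\alpha$. These equations are quadratic, and $\bbP$ is strict and surjective.

It remains to see that $\ker\bbP$ is acyclic. Over a nonempty intersection $U$, the complex $(K(U),D_0)$ is acyclic by Theorem \ref{thm:resolution}. So is $Z(U)/\bbR$, as $U$ is contractible. Hence the subcomplex of $K(U)$ in which $\alpha$ is constant has a contraction of weight $-1$. The \v{C}ech differential and $\LQ$ preserve the weight, and Lemma \ref{lem:pert} finishes the proof.
\end{proof}

\begin{remark}[Comparison with the affine case]
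Let $E$ be affine, $\omega$ weakly symplectic and $\how=\omega^\bullet$. Restricting \eqref{e:structure} to $\alpha\in\Omega(M)$ gives, up to sign conventions, the dg Lie algebra of \cite{SS}: the term $\Lie_XF-\frac12\iota_X^2\omega^\bullet$ is $\frac12\{F,F\}^B$. The quadratic term in (2) is their $\frac12\{F,F\}^S$. The brackets in (1) and (3) are differential operators in their arguments. The ternary bracket in (2) involves a homotopy, as it does in \cite{SS}.
\end{remark}

\begin{remark}[Quasi-inverses and twists]
Let $j$ be a linear section of $\bbP\colon C_\ham\to\calF_\ham$. Then $i=j-H(\ell_1j-j\ell_1)$ is a chain map, and $(i,\bbP,H(\id-i\bbP))$ is a deformation retract. The usual recursion \cite[Lemma 4.2.8]{SS} then gives quasi-inverses.

If $Q$ is Hamiltonian, let $z_0=(-Q,F,0)$ be an element of the algebra attached to $(\omega,0)$. Equations \eqref{e:structure} are affine in $(F,\alpha)$, and along $z_0+K$ their linear part is $D_Q$. Since $\s z_0$ is a cocycle of $(K,D_Q)$, the element $z_0-H\s z_0$ is Maurer--Cartan. Twisting by it gives another algebra that maps onto $(\calF_\ham,-[Q,\cdot])$ with acyclic kernel, as in \cite[Proposition 4.2.10]{SS}.
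\end{remark}

\subsection{Hamiltonian triples and the characteristic class}
On $\Omega_\ham$, a development of depth at most $r$ gives brackets of arity at most $r$. We now find the least possible depth.

\begin{definition}
The \emph{characteristic class} of $(\omega,Q)$ is the class $\chi$ of $\varpi$ in $\mathrm H^m(\Omega,d)=\mathrm H^m(E_0)$. We denote by $\mathrm H^m_{\leq r}(E_0)$ the space of classes with a representative that is annihilated by contraction with any $r+1$ vertical vectors. These spaces form the Leray--Serre filtration.
\end{definition}
By Lemmas \ref{lem:conj} and \ref{lem:dev}, $\chi$ does not depend on the development. Following \cite[Theorem 5.2.2]{SS}, a \emph{lax presentation} is a Hamiltonian triple $(L,Q,\theta)$ in the following sense: $L\in\ohor$ and $\theta\in\Omega^{1,\bullet}$ have total degree $m-1$, the form $\how=d_V\theta$ is a development, and $\varpi=d(L+\theta)$.

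\begin{theorem}\label{thm:depth}
Let $r\geq2$. A development of depth at most $r$ exists if and only if $\chi\in\mathrm H^m_{\leq r}(E_0)$. In particular, depth $2$ can be achieved if $k>0$, and depth at most $\max(2,m)$ can always be achieved. A lax presentation exists if and only if $\chi=0$.
\end{theorem}
\begin{proof}
Suppose that $\how$ has depth at most $r$. Then the part of $\varpi$ of ghost degree zero is an $m$-form of horizontal degree at least $m-r$. It thus lies in the ideal generated by $\Omega^{\geq m-r}(M)$. Since $\sigma$ is a map over $M$, the same is true of $\sigma^*\varpi$, and so $\chi\in\mathrm H^m_{\leq r}(E_0)$.

Conversely, let $\Psi$ be a representative of $\chi$ that is annihilated by any $r+1$ vertical vectors. As a local form it has vertical degree at most $r$. If $k>0$, then $\sigma^*\varpi=0$ and we take $\Psi=0$. Write $\varpi=\Psi+d\lambda$ with $\lambda$ of ghost degree at least $k$, and put $\nu=e^{-\iota_Q}\lambda$. As in the proof of Theorem \ref{thm:main}(3),
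\[
\how'\doteq\how-\bbD\nu_{\geq2}=e^{-\iota_Q}\Psi+\bbD\nu_{\leq1}
\]
is a development. The second expression shows that its depth is at most $r$.

If $\chi=0$ we take $\Psi=0$, and $L+\theta\doteq e^{\iota_Q}\nu_{\leq1}$ is a lax presentation with development $\how'$. The converse is immediate.
\end{proof}

For affine bundles every class comes from $M$, which accounts for the existence of $\omega^\bullet$ in \cite[Theorem 4.1.4]{SS}. In general the bound cannot be lowered. Call $\omega$ \emph{strongly symplectic} if locally $\omega=\frac12\omega_{ab}\,d_Vu^a\,d_Vu^b\,d^nx$, where $u^a$ are fibre coordinates and $(\omega_{ab})$ is invertible.

\begin{proposition}\label{prop:sharp}
Let $k\leq0$ and $m\geq1$. Every class in $\mathrm H^m(E_0)$ is the characteristic class of a strongly symplectic pair $(\omega,Q)$, where for $k=0$ we replace $E_0$ by a vector bundle over it. For $m\geq2$ and the volume class of the fibre of $E_0=M\times S^m$, the least depth of a development is $m$.
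\end{proposition}
\begin{proof}
Let $\Psi$ be a closed $m$-form on $E_0$. Given a bundle with fibre coordinates $u^a$, its $k$-shifted cotangent bundle has additional density-valued coordinates $u_a^*$ of ghost degree $k-|u^a|$. It carries the form $\vartheta=u^*_a\,d_Vu^a\,d^nx$.

For $k=0$, take the cotangent bundle of $E_0$ with $Q=0$. Let $\how=d_V\vartheta+\Psi$, and let $\omega$ be its part of bidegree $(2,n)$. The matrix of $\omega$ is block triangular and invertible, and $\chi=[\Psi]$ since $d_V\vartheta=d\vartheta$.

For $k<0$, enlarge $E_0$ to a bundle $E'$ by adding $q$-form fields $B^q$ of ghost degree $m-1-q$ for $m\leq q\leq n$. There are no such fields if $k=-1$. Put $B=\sum B^q$. Let $Q'$ vanish on $E_0$ and satisfy $(d_H-\Lie_{Q'})B=\p\Psi$. Then $Q'^2=0$, because $d_H\p\Psi=0$. The form
\[
\Xi\doteq\Psi-(d-\Lie_{Q'})B=(\id-\p)\Psi-d_VB
\]
is $(d-\Lie_{Q'})$-closed, lies in $\Omega^{\geq1}$, and has form degree at most $n+1$. Therefore $\Xi\equiv\Xi_1$ and $(d_H-\Lie_{Q'})\Xi_1=0$.

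Let $E$ be the $k$-shifted cotangent bundle of $E'$, with $\omega=d_V\vartheta$. All the coordinates we have added have negative degree. If an evolutionary field $P$ on $E$ projects to $P'$ on $E'$, integration by parts gives
\[
\Lie_P\vartheta\equiv\big(Pu^*_a+R_a(P')\big)\,d_Vu^a\,d^nx,
\]
with $R_a$ linear in $P'$. So $Q'$ has a unique lift $Q$ with $\LQ\vartheta\equiv\Xi_1$. The field $Q^2$ projects to zero and $\Lie_{Q^2}\vartheta\equiv\LQ\Xi_1\equiv0$, so $Q^2=0$.

Now $\Xi_1+(d_H-\LQ)\vartheta$ lies in $\calN$ and is $(d_H-\LQ)$-closed. By Lemma \ref{lem:pert} it equals $(d_H-\LQ)\zeta$ with $\zeta\in\Omega^{1,<n}$. Hence
\[
\how\doteq\Xi+\bbD(\vartheta-\zeta)
\]
is $\bbD$-closed, lies in $\Omega^{\geq2}$, has form degree at most $n+2$, and satisfies $\how\equiv\omega$. This shows that $\LQ\omega\equiv0$ and that $\how$ is a development. As $\iota_Q\Psi=0$, we get $\chi=[\Psi]$.

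The last claim follows from Theorem \ref{thm:depth}, because classes in $\mathrm H^m_{\leq m-1}(E_0)$ restrict to zero on the fibres.
\end{proof}

\begin{remark}[The Wess--Zumino--Witten model]
Take $n=2$, $k=-1$, $E_0=M\times SU(2)$, and let $\Psi$ be the Cartan $3$-form. Adding a kinetic term $L_0$ replaces $\Psi$ by $\Psi+dL_0$ in the construction and does not change $\chi$. So the least depth is $3$.

In fact no extension $\omega^\bullet\in\Omega^{2,\bullet}$ of $\omega$ makes $\{\cdot,\cdot\}^B$ a dg Lie bracket for this model. If one did, \eqref{e:intertwine} would give $0=\s^2F=\p e^{\iota_X}\bbD\omega^\bullet$ for all Hamiltonian $X$. For strongly symplectic $\omega$, the vector fields of the Hamiltonians $(x-x_0)^Iu^a\,d^nx$, cut off away from a point of $E_0$ over $x_0$, span the vertical tangent spaces of each finite jet bundle above that point. Hence $\bbD\omega^\bullet=0$, and $\omega^\bullet$ would be a development of depth $2$.

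Our lower bounds concern brackets of the form \eqref{e:structure} on $\Omega_\ham$. They do not exclude other strict models, such as $\check C_\ham$.
\end{remark}

\section{BV formalism and momentum maps}\label{sec:BV}

\subsection{Multisymplectic data}
Rogers' algebra only involves vector fields that preserve a closed form exactly. We relax this by letting the form vary. Let $\fR(\how)$ be the graded space whose points $(X,\gamma,\eta)$ consist of an evolutionary field $X$ and forms $\gamma\in\Omega^{\geq2}$, $\eta\in\Omega$, of total degrees $1$, $m$ and $m-1$. With $Y=Q-X$, put
\begin{equation}\label{e:rogers}
\s X=Y^2,\qquad \s\gamma=(d-\Lie_Y)(\how+\gamma),\qquad \s\eta=d\eta-\varpi+e^{\iota_Y}(\how+\gamma).
\end{equation}

Suppose for a moment that there is no ghost grading, so that $Q=0$. Consider the points with $\gamma=0$, with $\eta$ of form degree at most $m-2$, and with $d\eta^{(m-2)}=\iota_X\how$, where superscripts denote form degrees. For them \eqref{e:rogers} gives $\s\gamma=0$ and
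\[
\s\eta=d\eta^{(<m-2)}+\sum_{r\geq2}\tfrac{(-1)^r}{r!}\iota_X^r\how .
\]
Up to sign conventions, this is Rogers' algebra \cite{Rog,FRS} of the closed form $\how$, for evolutionary Hamiltonian fields.

\begin{theorem}\label{thm:rogers}
Equations \eqref{e:rogers} define an $L_\infty$ structure. The conditions
\[
\gamma\equiv0,\qquad\eta\equiv\p\eta,\qquad\iota_X\omega\equiv d_V\eta
\]
cut out a subalgebra $\fR_\ham$, and $(X,\gamma,\eta)\mapsto(X,\p e^{-\iota_Y}\eta)$ is an $L_\infty$ quasi-isomorphism $\fR_\ham\to\Omega_\ham$.
\end{theorem}
\begin{proof}
The last two equations say that $\calD(\how+\gamma)=0$ and $(d-\s)\eta=\varpi-e^{\iota_Y}(\how+\gamma)$. Applying $\calD$ and $d-\s$ respectively, Lemma \ref{lem:conj} gives $\s^2\gamma=0=\s^2\eta$. The form $F=\p e^{-\iota_Y}\eta$ satisfies
\[
\calD_HF=\p e^{-\iota_Y}(d-\s)\eta=\p e^{-\iota_Y}\varpi,
\]
which is \eqref{e:short} with $\alpha=0$. So the map is a morphism.

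On points of $\fR_\ham$ we have
\[
\s\gamma\equiv\Lie_X\omega\equiv-d_V\iota_X\omega\equiv0,\qquad
\s\eta\equiv d_V\eta+(e^{\iota_Y}-e^{\iota_Q})\omega\equiv\tfrac12(\iota_Y^2-\iota_Q^2)\omega .
\]
The last form is horizontal, so the first two conditions are preserved. Hence $F\equiv\eta$ and $\s F\equiv\s\eta$. The third condition is then \eqref{e:ham}, which is preserved by Theorem \ref{thm:main}(1).

The linear part of the morphism is onto, since it sends $(X,0,F)$ to $(X,F)$. In terms of $\nu=e^{-\iota_Q}\eta$, its kernel is $\calN^{\geq2}\oplus\calN^{\geq1}$ with the differential $(\gamma,\nu)\mapsto(\bbD\gamma,\bbD\nu\pm\gamma)$. This is acyclic by \eqref{e:hQ}.
\end{proof}

\subsection{Momentum maps on the solution space}
Let now $k=-1$, so that $m=n+1$. Let $\calI\subset\Omega$ be the ideal generated by $f$, $Qf$, $d_Vf$ and $d_VQf$, for all local functions $f$ of negative ghost degree. It is stable under $d_H$, $d_V$ and $\LQ$. The part of $\Omega/\calI$ of ghost degree zero is the bicomplex $\Omega(\EL)$ of the solution space: forms on $J^\infty E_0$, modulo the prolonged field equations and their differentials. Its functions are the degree zero cohomology of the Koszul complex.

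To speak of a momentum map one needs an action on $\EL$, and \cite[Conjecture 5.2.5]{SS} presupposes one. Precisely, we assume that the coordinates $c^a$ of positive degree are those of a graded vector bundle $V\to M$, and that modulo $\calI$ we have $Qc^a=\s c^a$ for a cohomological evolutionary field $\s$ on $V$. Then $\s$ makes the gauge parameters $\fg=\Gamma(V)[-1]$ an $L_\infty$ algebra, which is a Lie algebra if all $c^a$ have degree one. Reducible symmetries, and symmetries that close only on shell, are allowed.

The quotient
\[
\calC\doteq\Omega/(\calI,\;d_Vc^a_I)=\mathcal O(J^\infty V)\otimes_{C^\infty(M)}\Omega(\EL)
\]
is the space of polydifferential cochains of $\fg$ with values in $\Omega(\EL)$. We denote the quotient map by a bar, and the part of positive ghost degree by $\calC^+$. On the fields of degree zero $Q$ induces a vector field $\rho$, linear in the ghosts. On $\calC$ we have $\LQ=\s+\Lie_\rho$, and $Q^2=0$ gives $\s\rho=-\rho^2$. So $\rho$ is the gauge action, and $\bbD$ descends to the operator $\calD$ of Lemma \ref{lem:conj} for $Y=\rho$.

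The image of a development in $\calC$ is $\oel+T$, where $\oel$ has ghost degree zero and $T\in\calC^+$. The closed $(n+1)$-form $\oel$ is the presymplectic current. Equations \eqref{e:rogers} with $Q=0$ make sense on $\EL$, and they define an $L_\infty$ algebra $\fR(\oel)$.

For diffeomorphisms one also lets the gauge parameters move the base \cite{Blo}. We therefore call \emph{lift} of $\rho$ any action of the form $\wt\rho(\xi)=\rho(\xi)+\widehat{\tau(\xi)}$. Here $\tau$ is a linear differential operator from gauge parameters to vector fields on $M$, possibly zero, and the hat denotes the total vector field. By \cite[Proposition 2.5]{FLZ}, and up to signs, a \emph{homotopy momentum map} for $\wt\rho$ is a cochain $\mu$ of positive ghost degree and total degree $n$ with
\begin{equation}\label{e:hmm}
(d-\s)\mu=e^{\iota_{\wt\rho}}\oel-\oel .
\end{equation}
We call it local if $\mu\in\calC^+$.

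The next lemma is a version of a familiar principle: forms that depend on free parameters have no horizontal cohomology below the top degree \cite{Tak,Wal}. It requires no regularity of $\EL$.

\begin{lemma}\label{lem:spencer}
There is a linear operator $\mathsf k$, with values in $\calC^+$, such that $R=(d-\s)\mathsf kR$ for every $(d-\s)$-closed $R\in\calC^+$ of horizontal degree less than $n$.
\end{lemma}
\begin{proof}
Consider the cochains of polynomial degree $j\geq1$ in the ghosts, filtered by the total number of derivatives falling on the ghosts. The differential $d_H$ raises this number by at most one. Its leading part is the Koszul differential $dx^i\otimes\partial_i$ of
\[
\Lambda^\bullet T^*M\otimes\Sym^j\big(\Sym(TM)\otimes V^*\big),
\]
tensored with the identity of $\Omega^{\bullet,0}(\EL)$.

Over a point of $M$, the algebra $\Sym(TM)^{\otimes j}=\bbR[p_1,\dots,p_j]$ is a free module over $\Sym(TM)=\bbR[p_1+\dots+p_j]$. The symmetric power above is a direct summand of a sum of such modules, so its Koszul complex is exact in degrees less than $n$. An exact sequence of vector bundles splits, and so it remains exact after the tensor product. By induction on the number of derivatives, $(\calC^+,d_H)$ is exact in degrees less than $n$.

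Thus $d_H$ has a contraction on the subcomplex of $\calC^+$ spanned by the cochains of horizontal degree less than $n$ and their horizontal differentials. Apply Lemma \ref{lem:pert} with $\epsilon=d_V-\s$.
\end{proof}

\begin{theorem}\label{thm:momentum}
For any fibre bundle and any development, the following hold.
\begin{enumerate}
\item There is $\mu\in\calC^+$ of total degree $n$ with
\begin{equation}\label{e:hhmm}
(d-\s)\mu=e^{\iota_\rho}(\oel+T)-\oel,
\end{equation}
and $(-\rho,T,-\mu)$ is an $L_\infty$ morphism $\fg\to\fR(\oel)$. For a lax presentation $(L,Q,\theta)$, one can take for $\mu$ the part of positive ghost degree of
\[
\Lambda\doteq\overline{L-\iota_Q\theta}+\overline\theta+\iota_\rho\overline\theta .
\]
\item A lift $\wt\rho$ has a homotopy momentum map if and only if it preserves $\oel$. In that case
\[
\mu+\mathsf k\big(e^{\iota_{\wt\rho}}\oel-e^{\iota_\rho}(\oel+T)\big)
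\]
is a local one, and any two local ones differ by an element of $(d-\s)\calC^+$.
\item For a compact oriented hypersurface $\Sigma\subset M$ without boundary, $\int_\Sigma\mu$ is an equivariant momentum map for the presymplectic form $\omega_\Sigma=\int_\Sigma\oel$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) From $\bbD\how=0$ we get $\calD(\oel+T)=0$. By Lemma \ref{lem:conj}, the right side of \eqref{e:hhmm} is then a $(d-\s)$-cocycle in $\calC^+$. The form $\oel+T$ has total degree $n+1$, vertical degree at least $2$ and nonnegative ghost degree. Its horizontal degree is therefore less than $n$, and Lemma \ref{lem:spencer} provides $\mu$. The identities $\s\rho=-\rho^2$, $\calD(\oel+T)=0$ and \eqref{e:hhmm} are the equations \eqref{e:rogers} for $(-\rho,T,-\mu)$.

For a lax presentation we have $\how=\bbD\nu$ with $\nu=L-\iota_Q\theta+\theta$, and $\Lambda=e^{\iota_\rho}\overline\nu$. Hence $(d-\s)\Lambda=e^{\iota_\rho}(\oel+T)$. The part $\Lambda'$ of $\Lambda$ of ghost degree zero satisfies $d\Lambda'=\oel$ and $\s\Lambda'=0$. Subtracting it gives \eqref{e:hhmm}.

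(2) In ghost degree one, \eqref{e:hmm} says that $\iota_{\wt\rho}\oel$ is exact. This forces $\Lie_{\wt\rho}\oel=0$. Conversely, if $\Lie_{\wt\rho}\oel=0$, then $e^{\iota_{\wt\rho}}\oel$ is $(d-\s)$-closed by Lemma \ref{lem:conj}. The argument of $\mathsf k$ is thus a cocycle in $\calC^+$ of horizontal degree less than $n$. Lemma \ref{lem:spencer} and \eqref{e:hhmm} now give \eqref{e:hmm}. The difference of two local solutions is a cocycle in $\calC^+$ of total degree $n$, so Lemma \ref{lem:spencer} applies to it too.

(3) The integral only sees horizontal degree $n-1$, and it annihilates $d_H$-exact terms. It annihilates $T$, whose horizontal degree is at most $n-2$. For degree reasons $J=\int_\Sigma\mu$ is a function of the solution, linear in the gauge parameter. Equation \eqref{e:hhmm} integrates to $d_VJ=\iota_\rho\omega_\Sigma$ and $-\s J=\frac12\iota_\rho^2\omega_\Sigma$, which is the claim.
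\end{proof}

Part (1) is a momentum map up to homotopy, of the kind anticipated in \cite[Remark 5.2.6]{SS}. When $T=0$, the cochain $\mu$ read off from the Hamiltonian triple is itself a homotopy momentum map for $\rho$. This always happens for $n=1$. It also happens for the standard development of Chern--Simons theory, in which every term of positive ghost degree contains $d_Vc$.

\subsection{A theory without a strict momentum map}
One might hope that a suitable presentation always makes $\oel$ invariant. This is not so. Let $M=\bbR^n$ with $n\geq2$ and coordinates $(t,x,y)$, where $y\in\bbR^{n-2}$. Consider five real fields $u,v,b,A_0,A_1$ and the Lagrangian
\[
L_0=\Big(u\,\partial_tv+b\,(\partial_tA_1-\partial_xA_0)+\tfrac12A_0\,(\partial_xv)^2\Big)\,d^nx .
\]
The abelian Lie algebra $\fg=C^\infty(M)$ acts by
\[
\rho(\xi)A_0=\partial_t\xi,\qquad\rho(\xi)A_1=\partial_x\xi,\qquad\rho(\xi)u=-\partial_x(\xi\,\partial_xv),
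\]
leaving $v$ and $b$ fixed. The coefficient of $L_0$ changes by the divergence $\partial_t(\frac12\xi v_x^2)-\partial_x(\xi v_xv_t)$. So the usual BV action
\[
\int L_0+\big(A_0^*\,\partial_tc+A_1^*\,\partial_xc-u^*\,\partial_x(c\,\partial_xv)\big)\,d^nx
\]
solves the master equation. It defines a BV theory $(\omega,Q)$ on a vector bundle, with $\omega$ in Darboux form, exactly as in \cite{SS}. The field equations are
\[
v_t=0,\quad u_t=-\partial_x(A_0v_x),\quad\partial_tA_1=\partial_xA_0,\quad b_t=0,\quad b_x=-\tfrac12v_x^2 .
\]

\begin{theorem}\label{thm:counter}
For this theory, and for every development, no lift of the gauge action preserves $\oel$. In particular, no lax presentation yields a homotopy momentum map on $(\EL,\oel)$, whether local or not.
\end{theorem}
\begin{proof}
We first show that $\rho$ is the only lift. Since $\fg$ is abelian, the vector fields $\tau(\xi)$ commute. If one of them is nonzero, it equals $\partial_1$ in some chart, and there $\partial_1\circ\tau=0$. Comparing principal symbols gives $\tau=0$ in that chart, a contradiction.

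Next we describe all possible currents. Write the Euler--Lagrange form as $d_VL_0+d_H\theta_0$, with $\theta_0$ the usual first-order boundary term. On the slice $t=0$,
\[
d_V\theta_0=\pm(d_Vu\;d_Vv+d_Vb\;d_VA_1)\,dx\,d^{n-2}y .
\]
Let $\how$ be any development. Its part of bidegree $(2,n)$ is $\omega+d_H\nu$, with $\nu$ of ghost degree $-1$. In bidegree $(2,n)$ the equation $\bbD\how=0$ reads
\[
d_H(\how^{2,n-1}+\LQ\nu)=\LQ\omega .
\]
Restrict this to $J^\infty E_0$. There the right side is, up to sign, the vertical differential of the Euler--Lagrange form, so it equals $\pm d_Hd_V\theta_0$. By Theorem \ref{thm:AT}(1), and because $\LQ\nu\in\calI$, we get
\[
\oel^{2,n-1}=\pm d_V\theta_0+d_H\beta
\]
for a local form $\beta$ of bidegree $(2,n-2)$.

Let $X=\rho(1)$. This is the linear vector field with $Xu=-v_{xx}$ that fixes the other fields. Choose $0\neq g\in C_c^\infty(\bbR^{n-2})$, a constant if $n=2$. Choose $f_1,f_2\in C^\infty_c(\bbR)$ with $f_1=1$ and $f_2=x$ near $0$. For $i=1,2$, let $\psi_i$ be the configuration with $v=f_i(x)g(y)$ and all other fields zero. Each $\psi_i$ solves the field equations linearised at the zero solution. We may therefore evaluate forms in $\Omega^{2,\bullet}(\EL)$ at the zero solution on $(\psi_1,\psi_2)$, and we obtain forms on $M$.

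Integrate $(\Lie_X\oel^{2,n-1})(\psi_1,\psi_2)$ over the half-slice $\{t=0,\ x\leq0\}$. By Stokes' theorem, $\beta$ contributes, up to sign, the integral of
\[
\beta(X\psi_1,\psi_2)+\beta(\psi_1,X\psi_2)
\]
over $\{t=x=0\}$. This is zero, since $\beta$ is local and $X\psi_i$ vanishes near $x=0$. The form $d_V\theta_0$ contributes, up to sign,
\[
\int g^2\cdot\int_{-\infty}^0(f_1''f_2-f_2''f_1)\,dx=\int g^2\cdot(f_1'f_2-f_2'f_1)(0)=-\int g^2\neq0 .
\]
Hence $\Lie_X\oel\neq0$. The last claim follows from Theorem \ref{thm:momentum}(2).
\end{proof}

\begin{remark}[Variants]
The failure does not come from our algebraic description of $\EL$. The $\psi_i$ are tangent to the family of exact solutions
\[
v=(s_1f_1+s_2f_2)g,\qquad b=-\tfrac12\int_0^xv_x^2,\qquad u=A_0=A_1=0 .
\]
By locality, the parameter $\xi=1$ may also be replaced by a compactly supported one.

For $n=2$ one can exclude field-dependent corrections as well, by taking three copies of the theory. Let $\widehat\tau(\xi)$ be any total vector field that depends linearly on $\xi$. For some constant $0\neq\xi\in\bbR^3$ it vanishes at the jet of the zero solution over the origin. The extra term $d_H\iota_{\widehat\tau(\xi)}\oel$ then integrates to zero over the half-line, and the proof applies in any copy where $\xi$ is nonzero.
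\end{remark}

Thus the strict form of \cite[Conjecture 5.2.5]{SS} is true for $n=1$ and false for every $n\geq2$. Its version up to homotopy, and its version integrated over a closed hypersurface, are true in all dimensions.

\end{document}
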